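\documentclass[a4paper,12pt]{amsproc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,anysize}
\usepackage{url,hyperref}
\hypersetup{citecolor=blue, linkcolor=blue, colorlinks=true}

\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\C{{\mathbb C}}
\newcommand\Cay{{\mathrm{Cay}}}
\newcommand\PG{\mathsf{PG}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\im{\operatorname{Im}}
\newcommand\one{{\mathbf 1}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Strongly regular Cayley graphs]{Construction of strongly regular Cayley graphs
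based on pairwise disjoint hemisystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05E30, 51E20 (primary), 05B10, 11T24 (secondary)}
\keywords{Cayley graph, strongly regular graph, hemisystem, pencil of quadrics,
Gauss sum, amorphic association scheme}

\begin{abstract}
For every odd prime power $q$ and every integer $M$ with $1\le M\le q+1$, we construct
a strongly regular Cayley graph on $(\F_{q^6},+)$ with negative Latin square type
parameters $(q^6,r(q^3+1),-q^3+r^2+3r,r^2+r)$, where $r=M(q^2-1)/2$. This covers all
parameter sets of this form whose valency is at most half the number of vertices.
Earlier families with $M>2$, due to Momihara and to Momihara and Xiang, required
$q\equiv 3\pmod 4$, $M\mid q^2+q+1$ and further arithmetic conditions. The main step is
to find $q$ pairwise disjoint hemisystems in a pencil of elliptic quadrics of $\PG(5,q)$.
\end{abstract}

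\maketitle

\section{Introduction}\label{sec:intro}

A $k$-regular graph on $v$ vertices, neither complete nor edgeless, is called
{\it strongly regular} with parameters $(v,k,\lambda,\mu)$ if two distinct vertices have
$\lambda$ common neighbours when they are adjacent and $\mu$ common neighbours when they
are not. The parameters are of {\it negative Latin square type} if they have the form
$(N^2,r(N+1),-N+r^2+3r,r^2+r)$. Given a finite abelian group $G$ and a subset
$D=-D$ of $G\setminus\{0\}$, the {\it Cayley graph} $\Cay(G,D)$ has vertex set $G$, with
$x$ joined to $y$ whenever $x-y\in D$. Its eigenvalues are the character sums of $D$.
Thus, for $D\ne\emptyset,G\setminus\{0\}$, it is strongly regular precisely when the
nontrivial characters of $G$ take two values on $D$; see \cite[Theorem~9.1.2]{BH}.

Let $q$ be an odd prime power and $M$ a positive integer. This paper concerns the
parameters
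\begin{equation}\label{eq:para}
(q^6,\;r(q^3+1),\;-q^3+r^2+3r,\;r^2+r),\qquad r=\frac{M(q^2-1)}{2}.
\end{equation}
The case $M=2$ is realized by the elliptic quadric $\cQ^-(5,q)$. The case $M=1$ is
realized by any {\it hemisystem} of this quadric, that is, a set of its points containing
exactly half of each of its lines. Cossidente and Penttila~\cite{CP} proved, in the dual
setting of the Hermitian surface, that hemisystems exist for all odd $q$. Bamberg, Lee,
Momihara and Xiang~\cite{BLMX} gave a cyclotomic family for $q\equiv3\pmod 4$.

Momihara~\cite[Theorem~1.1]{M} extended the latter construction by means of three-valued
Gauss periods. He obtained Cayley graphs on $(\F_{q^6},+)$ with parameters
\eqref{eq:para} for
\begin{itemize}
\item[(1)] $M=3$ and $q\equiv 7\pmod{24}$,
\item[(2)] $M=7$ and $q\equiv 11,51\pmod{56}$.
\end{itemize}
(We write $\lambda$ and $\mu$ as in \cite{MX}; some signs are misprinted in the arXiv
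version of \cite{M}.) Momihara and Xiang~\cite[Theorem~1.2]{MX} then showed that if $M$
divides $h^2+h+1$ for some $h$ and $2$ has odd order modulo $M$, such graphs exist for
infinitely many primes $q$. Both papers start from an $M$-arc of $\PG(2,q)$ which is an
orbit of a subgroup of a Singer group. They need $q\equiv3\pmod4$, $M\mid q^2+q+1$, and
prescribed values of the quadratic character at certain elements of $\F_{q^3}$. The
use of an arc also forces $M\le q+1$.

We remove all of the arithmetic conditions and obtain the whole range $M\le q+1$.

\begin{theorem}\label{thm:main}
Let $q$ be any odd prime power. There is a strongly regular Cayley graph on
$(\F_{q^6},+)$ with parameters \eqref{eq:para}, whose connection set is invariant under
multiplication by $\F_q^\ast$, in each of the following cases:
\begin{itemize}
\item[(i)] $1\le M\le q$,
\item[(ii)] $M=q+1$ or $M=2q-2$.
\end{itemize}
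\end{theorem}

The inequality $k\le (v-1)/2$ holds in \eqref{eq:para} if and only if $M\le q$. Hence
part (i) settles the existence problem for all parameters \eqref{eq:para} in that range.
No graph with parameters \eqref{eq:para} exists for $M\ge 2q$
(Proposition~\ref{prop:upper}). We do not decide the remaining values between $q+2$ and
$2q-1$, but we show that, for $q\ge5$, the bound $q+1$ cannot be improved for connection
sets with the symmetry that we use (Proposition~\ref{prop:sym}).

Part (i) comes from the following geometric statement.

\begin{theorem}\label{thm:disjoint}
For every odd prime power $q$, there are $q$ elliptic quadrics $\cQ_t$, $t\in\F_q$, in a
pencil of $\PG(5,q)$, and hemisystems $H_t$ of $\cQ_t$, such that the sets $H_t$ are
pairwise disjoint.
\end{theorem}

The individual hemisystems are of the kind found in \cite{CP}, and the fact that
edge-disjoint graphs of negative Latin square type may be joined is known from work of
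van Dam~\cite{vD}. The new point is the position of the hemisystems. Two quadrics of
$\PG(5,q)$ always meet, by the Chevalley--Warning theorem. Each of our hemisystems is
essentially the part of its quadric where a second quadratic form is a nonsquare, and
we choose the pencil so that this second form is a perfect square on the base locus.

Section~\ref{sec:prelim} fixes notation and collects the character sums that we need.
In Section~\ref{sec:hemi}, we attach a hemisystem to a conic of $\PG(2,q^2)$ and compute
its character values. Section~\ref{sec:const} contains the pencil and the proofs of
Theorem~\ref{thm:disjoint} and Theorem~\ref{thm:main}~(i). Part (ii) is proved in
Section~\ref{sec:further}. The last section treats the limits of the range of $M$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $q$ is an odd prime power. We write $[P]$ for $1$ or $0$ according as the
statement $P$ is true or false, $\one_D$ for the characteristic function of a set $D$,
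and $\delta_0$ for $\one_{\{0\}}$.

\subsection{Gauss sums}
Let $\psi$ be the canonical additive character of $\F_q$. Let $\eta$ and $\chi$ be the
quadratic characters of $\F_q$ and $\F_{q^2}$, with $\eta(0)=\chi(0)=0$. Then
$\chi(\lambda)=\eta(\lambda^{q+1})$, and $\chi$ is trivial on $\F_q^\ast$. Fix
$\theta\in\F_{q^2}^\ast$ with $\theta^q=-\theta$, and put
\[
\im(c_0+c_1\theta)=c_1\quad(c_0,c_1\in\F_q),\qquad \Psi=\psi\circ\im .
\]
So $\Psi$ is a nontrivial additive character of $\F_{q^2}$ which is trivial on $\F_q$.
The quadratic Gauss sum $g$ of $\F_q$ satisfies
\begin{equation}\label{eq:g1}
\sum_{c\in\F_q}\eta(c)\psi(bc)=\eta(b)g\quad(b\in\F_q),\qquad g^2=\eta(-1)q;
\end{equation}
see \cite[Chapter~5]{LN}.

\begin{lemma}\label{lem:gauss}
The following hold.
\begin{itemize}
\item[(i)] $\sum_{x\in\F_{q^2}}\chi(x)\Psi(\lambda x)=\chi(\lambda)q$ for all
$\lambda\in\F_{q^2}$.
\item[(ii)] $\sum_{x\in\F_{q^2}}\Psi(\lambda x^2)=\chi(\lambda)q$ for all
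$\lambda\in\F_{q^2}^\ast$.
\item[(iii)] If $h$ is a nondegenerate binary quadratic form over $\F_{q^2}$, then the
sum of $\chi(h(s,u))$ over the points $(s:u)$ of $\PG(1,q^2)$ is $0$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), it is enough to take $\lambda=1$. The coset $x\F_q^\ast$ contributes
$\chi(x)(q[x\in\F_q]-1)$, and these contributions add up to $q$. Part (ii) follows
because $x$ has $1+\chi(x)$ square roots. For (iii), we may assume $h=as^2+bu^2$ with
$ab\neq0$. The sum is $\chi(a)+\sum_s\chi(as^2+b)$, and
$\sum_s\chi(as^2+b)=-\chi(a)$ by \cite[Theorem~5.48]{LN}.
\end{proof}

\subsection{Fourier transforms and Cayley graphs}
Let $W$ be an $\F_q$-space of dimension $2n$ with a nondegenerate symmetric bilinear
form $\langle\,,\rangle$. For $f\colon W\to\C$, define
\[
\widehat f(a)=q^{-n}\sum_{v\in W}f(v)\psi(\langle a,v\rangle).
\]
This transform is unitary. On an orthogonal sum of spaces of even dimension it commutes
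with tensor products. For a subspace $U$ of $W$,
\begin{equation}\label{eq:subspace}
\widehat{\one_U}=q^{\dim U-n}\,\one_{U^\perp}.
\end{equation}

Let $r$ be an integer. We call $D\subseteq W\setminus\{0\}$ an {\it $r$-set} if there is
a set $D^\ast\subseteq W\setminus\{0\}$, the {\it dual} of $D$, such that
\begin{equation}\label{eq:rset}
\widehat f=-(\one_{D^\ast}-r\delta_0),\qquad\text{where } f=\one_D-r\delta_0 .
\end{equation}
Equivalently, $|D|=r(q^n+1)$ and every nontrivial character of $(W,+)$ has sum $r$ or
$r-q^n$ on $D$. In particular, being an $r$-set does not depend on the bilinear form,
although $D^\ast$ does.

An $r$-set has real character values, so $D=-D$. If $0<r<q^n-1$, then $\Cay(W,D)$ is
strongly regular with valency $k=r(q^n+1)$ and restricted eigenvalues $r$ and $r-q^n$.
Therefore
\[
\mu=k+r(r-q^n)=r^2+r,\qquad \lambda=\mu+2r-q^n=-q^n+r^2+3r .
\]
To prove Theorem~\ref{thm:main}, it thus suffices to find $\F_q^\ast$-invariant
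$\frac{M(q^2-1)}2$-sets in a space of dimension $6$.

The next lemma is well known; compare \cite{vD}.

\begin{lemma}\label{lem:union}
\begin{itemize}
\item[(i)] The complement in $W\setminus\{0\}$ of an $r$-set is a $(q^n-1-r)$-set.
\item[(ii)] If an $r_1$-set $D_1$ and an $r_2$-set $D_2$ are disjoint, then so are
$D_1^\ast$ and $D_2^\ast$, and $D_1\cup D_2$ is an $(r_1+r_2)$-set.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eq:subspace}, the function
$1-q^n\delta_0=\one_{W\setminus\{0\}}-(q^n-1)\delta_0$ is sent to its negative.
Subtracting \eqref{eq:rset} gives (i). For (ii), unitarity applied to the functions
$\one_{D_i}-r_i\delta_0$ gives
\[
|D_1\cap D_2|+r_1r_2=|D_1^\ast\cap D_2^\ast|+r_1r_2 .
\]
So the duals are disjoint, and we may add the two instances of \eqref{eq:rset}.
\end{proof}

\section{Hemisystems from conics in $\PG(2,q^2)$}\label{sec:hemi}

In this section, $W$ is a $3$-dimensional space over $\F_{q^2}$, and $F$ is a
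nondegenerate quadratic form on $W$ whose determinant is a nonsquare of $\F_{q^2}$. Put
$B(a,v)=F(a+v)-F(a)-F(v)$. We regard $W$ as a $6$-dimensional $\F_q$-space with the form
$\langle a,v\rangle=\im B(a,v)$, so that $\psi(\langle a,v\rangle)=\Psi(B(a,v))$. Let
\[
\cQ=\{v\in W\setminus\{0\}:F(v)\in\F_q\}
\]
be the set of nonzero zeros of the $\F_q$-quadratic form $\im F$.

\subsection{The nonzero values of $F$}
Define $\phi_1,\phi_2\colon\F_{q^2}\to\Z$ by $\phi_1(c)=1$ and $\phi_2(c)=\eta(c)$ for
$c\in\F_q$, and $\phi_1(c)=\phi_2(c)=0$ for $c\notin\F_q$.

\begin{lemma}\label{lem:values}
The functions $f_1=\phi_1\circ F-q^2\delta_0$ and $f_2=\phi_2\circ F$ satisfy
$\widehat{f_1}=-f_1$ and $\widehat{f_2}=-f_2$.
\end{lemma}
\begin{proof}
Fix $a\in W$ and put $b=F(a)$. For $\lambda\in\F_{q^2}^\ast$ we have
$\lambda F(v)+B(a,v)=\lambda F(v+a/\lambda)-b/\lambda$. Diagonalizing $F$ and using
Lemma~\ref{lem:gauss}~(ii), we get
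\[
\sum_{v\in W}\Psi(\lambda F(v)+B(a,v))
=q^3\chi(\lambda^3\det F)\Psi(-b/\lambda)=-q^3\chi(\lambda)\Psi(-b/\lambda).
\]
Any function $\phi$ on $\F_{q^2}$ can be written as
$\phi(c)=q^{-2}\sum_\lambda\widetilde\phi(\lambda)\Psi(\lambda c)$, where
$\widetilde\phi(\lambda)=\sum_c\phi(c)\Psi(-\lambda c)$. Hence
\begin{equation}\label{eq:phiF}
\widehat{\phi\circ F}(a)=q\,\widetilde\phi(0)\,\delta_0(a)
-q^{-2}\sum_{\lambda\in\F_{q^2}^\ast}\widetilde\phi(\lambda)\chi(\lambda)\Psi(-b/\lambda).
\end{equation}

Since $\widetilde{\phi_1}=q\phi_1$, the right-hand side of \eqref{eq:phiF} for
$\phi=\phi_1$ equals
\[
q^2\delta_0(a)-q^{-1}\bigl(q\phi_1(b)-1\bigr)=-f_1(a)+q^{-1}.
\]
The transform of $q^2\delta_0$ is the constant $q^{-1}$, so $\widehat{f_1}=-f_1$.

By \eqref{eq:g1}, $\widetilde{\phi_2}(\lambda)=g\,\eta(-\im\lambda)$, which vanishes at
$\lambda=0$. Put $\xi=1/\lambda$. Then $\im\xi=-(\im\lambda)/\lambda^{q+1}$, and so
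$\eta(-\im\lambda)\chi(\lambda)=\eta(\im\xi)$. Writing $\xi=\xi_0+\xi_1\theta$ and
$b=b_0+b_1\theta$, we obtain from \eqref{eq:phiF} and \eqref{eq:g1} that
\[
\widehat{f_2}(a)=-q^{-2}g\sum_{\xi_0,\xi_1\in\F_q}\eta(\xi_1)\psi(-b_0\xi_1-b_1\xi_0)
=-q^{-1}g^2\eta(-b_0)[b_1=0]=-\phi_2(b).\qedhere
\]
\end{proof}

\subsection{A partition of the zeros of $F$}
Nondegenerate ternary forms over $\F_{q^2}$ are classified by their determinants modulo
squares. We may therefore choose coordinates in which
\[
F(v)=d(v_2^2-v_1v_3),\qquad \chi(d)=-1 .
\]
Fix a representative $(s,u)$ for each point of $\PG(1,q^2)$. Every nonzero zero of $F$
is uniquely of the form $v=c(s^2,su,u^2)$ with $c\in\F_{q^2}^\ast$, and we set
$\epsilon(v)=\chi(c)$. At all other vectors we set $\epsilon(v)=0$. Sign functions of
this kind on a conic also underlie the constructions in \cite{BLMX,M}, where the conic
lies in $\PG(2,q)$.

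\begin{lemma}\label{lem:conic}
We have $\widehat\epsilon=-\epsilon$. Moreover, $\epsilon$ is invariant under every
isometry of $F$ of odd order.
\end{lemma}
\begin{proof}
For $a\in W$, let $h_a(s,u)=a_3s^2-2a_2su+a_1u^2$. Then
$B(a,c(s^2,su,u^2))=-dc\,h_a(s,u)$. Summing over $c$ by Lemma~\ref{lem:gauss}~(i) gives
\[
\widehat\epsilon(a)=-q^{-2}\sum_{(s:u)\in\PG(1,q^2)}\chi(h_a(s,u)).
\]
The sum is $0$ if $a=0$. If $F(a)\ne0$, then $h_a$ is nondegenerate, and the sum is $0$
by Lemma~\ref{lem:gauss}~(iii). If $a=c'(s'^2,s'u',u'^2)$, then
$h_a(s,u)=c'(u's-s'u)^2$, and the sum is $q^2\chi(c')$. This proves the first claim.

The same formulas show that $\epsilon(a)\epsilon(v)=-\chi(B(a,v))$ whenever $a$ and $v$
are linearly independent zeros of $F$. Consequently an isometry carries $\epsilon$ to
$\epsilon$ or $-\epsilon$, and the sign is $+$ when the isometry has odd order.
\end{proof}

\begin{proposition}\label{prop:hemi}
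The set
\[
H(F)=\{v\in W: F(v)\text{ is a nonsquare of }\F_q\}\cup\{v\in W:\epsilon(v)=-1\}
\]
is an $\F_q^\ast$-invariant $\frac{q^2-1}{2}$-set. Projectively, $\cQ$ is an elliptic
quadric of $\PG(5,q)$, and $H(F)$ is a hemisystem of it.
\end{proposition}
\begin{proof}
The function $\kappa=f_2+\epsilon$ takes the values $\pm1$ on $\cQ$ and vanishes
elsewhere, and $H(F)=\kappa^{-1}(-1)$. It is $\F_q^\ast$-invariant because $\chi$ is
trivial on $\F_q^\ast$. Since $f_1=\one_\cQ-(q^2-1)\delta_0$, we have
\[
\one_{H(F)}-\frac{q^2-1}{2}\,\delta_0=\frac{f_1-\kappa}{2}.
\]
By Lemmas~\ref{lem:values} and~\ref{lem:conic}, this function is sent to its negative by
the Fourier transform. Thus $H(F)$ is a $\frac{q^2-1}2$-set.

Lemma~\ref{lem:values} also shows that $|\cQ|=(q^2-1)(q^3+1)$, so the nondegenerate form
$\im F$ is elliptic. Let $L$ be a totally singular $2$-dimensional $\F_q$-subspace. As
$L^\perp/L$ is anisotropic, $L^\perp\cap\cQ=L\setminus\{0\}$. Hence
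\[
-\sum_{a\in L}\kappa(a)=\sum_{a\in L}\widehat\kappa(a)
=q^{-1}\sum_{v\in L^\perp}\kappa(v)=q^{-1}\sum_{v\in L}\kappa(v).
\]
So $\kappa$ sums to zero on $L$, and $H(F)$ contains half of the points of $L$.
\end{proof}

\begin{remark}
The set $H(F)$ admits the group $\Omega(3,q^2)\cong\mathrm{P}\Omega^-(4,q)$, which is the
group used by Cossidente and Penttila~\cite{CP}. We regard Proposition~\ref{prop:hemi} as
a description of their hemisystem in coordinates, and claim no novelty for it. What we
need from this description is that $F$ takes no nonzero square value of $\F_q$ on $H(F)$.
\end{remark}

\section{Construction of Cayley graphs from a pencil of quadrics}\label{sec:const}

Let $V=\F_{q^4}\times\F_q\times\F_q$. As an $\F_q$-space, $V$ is isomorphic to
$\F_{q^6}$. For $t\in\F_q$, define $F_t\colon V\to\F_{q^2}$ by
\begin{equation}\label{eq:Ft}
F_t(x,y,z)=(t+\theta)\,x^{q^2+1}+\bigl(z+(t+2\theta)y\bigr)^2 .
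\end{equation}
The map
\[
(x,y,z)\longmapsto (x,\ell),\qquad \ell=z+(t+2\theta)y,
\]
is an $\F_q$-linear bijection from $V$ onto $\F_{q^4}\times\F_{q^2}$. It gives $V$ the
structure of a $3$-dimensional $\F_{q^2}$-space, and this structure depends on $t$.

\begin{lemma}\label{lem:det}
With respect to this structure, $F_t$ is a nondegenerate quadratic form whose
determinant is a nonsquare of $\F_{q^2}$.
\end{lemma}
\begin{proof}
Choose $\beta\in\F_{q^4}$ such that $d=\beta^2$ is a nonsquare of $\F_{q^2}$. Then
$\beta^{q^2}=-\beta$. For $x=x_0+x_1\beta$ with $x_0,x_1\in\F_{q^2}$, we have
$F_t=(t+\theta)(x_0^2-dx_1^2)+\ell^2$. The determinant is $-d(t+\theta)^2$, and $-1$ is a
square in $\F_{q^2}$.
\end{proof}

By Proposition~\ref{prop:hemi}, the set $H_t=H(F_t)$ is an $\F_q^\ast$-invariant
$\frac{q^2-1}2$-set in $V$, and it is a hemisystem of the elliptic quadric
$\cQ_t\colon\im F_t=0$. For each $t$, any choice of coordinates may be used to define
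the function $\epsilon$.

\begin{lemma}\label{lem:identity}
Let $R(x,y,z)=x^{q^2+1}+4y(z+\theta y)$. For every $t\in\F_q$,
\begin{equation}\label{eq:key}
F_t=(t+\theta)R+(z-ty)^2 .
\end{equation}
\end{lemma}
\begin{proof}
Factoring a difference of two squares,
\[
\bigl(z+(t+2\theta)y\bigr)^2-(z-ty)^2=(2ty+2\theta y)(2z+2\theta y)
=(t+\theta)\cdot4y(z+\theta y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disjoint}]
By \eqref{eq:key}, $\im F_t=t\im R+\im(\theta R)$, so the quadrics $\cQ_t$ lie in a
pencil. Suppose that $v=(x,y,z)$ belongs to $H_t\cap H_u$, where $t\ne u$. Then
$\im F_t(v)=\im F_u(v)=0$. Hence $R(v)$ and $\theta R(v)$ both lie in $\F_q$, which
forces $R(v)=0$. Now \eqref{eq:key} gives
\[
F_t(v)=(z-ty)^2,\qquad F_u(v)=(z-uy)^2 .
\]
By the definition of $H_t$ and $H_u$, each of these two values is zero or a nonsquare
of $\F_q$. Thus $z=ty=uy$, and so $y=z=0$. Then $x^{q^2+1}=R(v)=0$, and $v=0$. This is a
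contradiction, because $0\notin H_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(i)]
Let $T$ be any subset of $\F_q$ of size $M$, and put
\[
D_T=\bigcup_{t\in T}H_t .
\]
By Theorem~\ref{thm:disjoint} and repeated use of Lemma~\ref{lem:union}~(ii), $D_T$ is an
$\F_q^\ast$-invariant $r$-set with $r=M(q^2-1)/2$. Since $0<r<q^3-1$, the graph
$\Cay(V,D_T)$ is strongly regular with parameters \eqref{eq:para}.
\end{proof}

\begin{example}
Let $q=3$, so that $\theta^2=-1$ and $F_t=(t+\theta)x^{10}+(z+(t-\theta)y)^2$. The set
$H_t$ consists of the $72$ solutions of $F_t=-1$ together with $40$ of the $80$ nonzero
solutions of $F_t=0$. Unions of one, two and three of these sets give graphs with
parameters $(729,112,1,20)$, $(729,224,61,72)$ and $(729,336,153,156)$.
\end{example}

An association scheme is {\it amorphic} if every merging of its classes is again an
association scheme. Van Dam~\cite{vD} proved that a decomposition of a complete graph
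into strongly regular graphs, all of negative Latin square type, is an amorphic
association scheme. Together with Lemma~\ref{lem:union}~(i), this gives the following.

\begin{corollary}
For every odd prime power $q$, the Cayley graphs of the sets $H_t$, $t\in\F_q$, and of
$V\setminus(D_{\F_q}\cup\{0\})$ form an amorphic association scheme of negative Latin
square type with $q+1$ classes on $q^6$ vertices.
\end{corollary}

\section{Two further values of $M$}\label{sec:further}

We now prove Theorem~\ref{thm:main}~(ii). In both cases we construct the complement of
the required set, as a union of cones with small corrections. Unions of cones over the
quadrics of Ebert's partition of $\PG(3,q)$ \cite{E} were used by De Winter~\cite{DW} to
obtain two-weight sets with Denniston parameters; see also \cite{DHJP}. The
constructions below are variants of that idea.

We first recall the character values of the classical sets in dimension four
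(cf.~\cite{CK}). Let $Q$ be an elliptic quadratic form on a $4$-dimensional space $W$,
so that $\sum_v\psi(\lambda Q(v))=-q^2$ for all $\lambda\in\F_q^\ast$. For $a\in W$, let
$\tilde a$ be the vector with $\langle a,v\rangle=Q(\tilde a+v)-Q(\tilde a)-Q(v)$ for all
$v$, and put $Q^\ast(a)=Q(\tilde a)$. Completing the square shows that the transform of
$\psi(\lambda Q)$ is $-\psi(-Q^\ast/\lambda)$. Summing over $\lambda$, with weights $1$
and $\eta(\lambda)$, we find that
\begin{equation}\label{eq:dim4}
[Q=0]-q\delta_0\longmapsto-\bigl([Q^\ast=0]-q\delta_0\bigr),\qquad
\eta(Q)\longmapsto-\eta(-Q^\ast)
\end{equation}
under the Fourier transform. It follows that
\[
E=\{v\ne0:Q(v)=0\}\quad\text{and}\quad E^\pm=\{v:\eta(Q(v))=\pm1\}
\]
are a $(q-1)$-set and two $\frac{q(q-1)}2$-sets, respectively. These three sets partition
$W\setminus\{0\}$, and so do their duals.

\subsection{The case $M=q+1$}
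\begin{proposition}\label{prop:qplus1}
There is an $\F_q^\ast$-invariant $\frac{(q-1)(q^2+1)}{2}$-set in
$\F_{q^4}\times\F_q^2$.
\end{proposition}
\begin{proof}
Put $c=(q-1)/2$, and choose $\alpha_0,\ldots,\alpha_c\in\F_{q^2}^\ast$ in distinct cosets
of $\F_q^\ast$. The form $Q_i(x)=\im(\alpha_ix^{q^2+1})$ on $\F_{q^4}$ is elliptic, since
\[
\sum_{x\in\F_{q^4}}\Psi(\lambda\alpha_ix^{q^2+1})=1-(q^2+1)=-q^2
\qquad(\lambda\in\F_q^\ast).
\]
Let $E_i$ and $E_i^\pm$ be the corresponding sets. A nonzero $x$ lies in $E_i$ if and
only if $\alpha_ix^{q^2+1}\in\F_q^\ast$. So the $E_i$ are pairwise disjoint, and by
Lemma~\ref{lem:union}~(ii) their duals are pairwise disjoint too.

Label the $q+1$ one-dimensional subspaces of $\F_q^2$ as $L_i^\sigma$, where
$0\le i\le c$ and $\sigma=\pm$. Regard $\F_{q^4}\times\F_q^2$ as an orthogonal sum, and
define
\[
f=\sum_{i,\sigma}\bigl(\one_{E_i^\sigma}-cq\,\delta_0\bigr)\otimes\one_{L_i^\sigma}
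+c\,\bigl(q\,\delta_0\otimes1-1\otimes\delta_0\bigr).
\]
For nonzero $x\in\F_{q^4}$ and nonzero $u\in L_i^\sigma$, we have
\[
f(x,u)=\one_{E_i^\sigma}(x),\qquad f(0,u)=0,\qquad
f(x,0)=1-\sum_{j=0}^c\one_{E_j}(x),
\]
and all of these values lie in $\{0,1\}$. Also
$f(0,0)=-(q+1)cq+c(q-1)=-c(q^2+1)$. Hence $f=\one_D-c(q^2+1)\delta_0$ for an
$\F_q^\ast$-invariant set $D$ of nonzero vectors.

By \eqref{eq:subspace}, the transform interchanges $q\,\delta_0\otimes1$ and
$1\otimes\delta_0$. Thus $-\widehat f$ is given by the same formula as $f$, with
$E_i^\sigma$ replaced by its dual and $L_i^\sigma$ by $(L_i^\sigma)^\perp$. The evaluation
above applies to it without change, and this proves \eqref{eq:rset}.
\end{proof}

By Lemma~\ref{lem:union}~(i), the complement of this set is an $r$-set with
\[
r=q^3-1-\frac{(q-1)(q^2+1)}2=\frac{(q+1)(q^2-1)}{2}.
\]
This is the case $M=q+1$.

\subsection{The case $M=2q-2$}
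\begin{proposition}\label{prop:toric}
There is an $\F_q^\ast$-invariant $(q-1)(q+2)$-set in $\F_{q^2}\times\F_q^4$.
\end{proposition}
\begin{proof}
We write vectors as $(w,y)$ with $y=(y_1,y_2,y_3,y_4)$, read the indices modulo $4$, and
use the bilinear form $ww'^q+w^qw'+\sum_iy_iy_i'$. For $c\in\F_q^\ast$, define a function
on $\F_{q^2}\times\F_q^2$ by
\[
e_c(w,s,u)=[w^{q+1}=csu]-q\,[w=s=u=0].
\]
The form $Q=w^{q+1}-csu$ is elliptic and $Q^\ast=w^{q+1}-c^{-1}su$. So
$\widehat{e_c}=-e_{1/c}$ by \eqref{eq:dim4}. For $\sigma=\pm1$, put
\begin{align*}
\tau_\sigma={}&\sum_{c\in\F_q^\ast}e_c(w,y_3,y_4)[y_2=\sigma cy_1]
+q\,[w=y_3=y_4=0]-[y_1=y_2=0]\\
&+\sum_{i=3,4}\bigl([y_1=y_2=y_i=0]-[w=y_i=0]\bigr),\\
\gamma_\sigma={}&\sum_{j\in\Z/4\Z}e_1(w,y_{j+\sigma},y_{j+2\sigma})[y_j=0].
\end{align*}
By \eqref{eq:subspace}, the term $e_c(w,y_3,y_4)[y_2=cy_1]$ has transform
$-e_{1/c}(w,y_3,y_4)[y_2=-c^{-1}y_1]$, and the part of $\tau_1$ outside the sum over $c$
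is sent to its negative. Likewise, $e_1(w,y_{j+1},y_{j+2})[y_j=0]$ has transform
$-e_1(w,y_{j+1},y_{j+2})[y_{j+3}=0]$. Therefore
\[
\widehat{\tau_1}=-\tau_{-1},\qquad \widehat{\gamma_1}=-\gamma_{-1}.
\]
It remains to show, for both values of $\sigma$, that $\tau_\sigma+\gamma_\sigma$ equals
$-(q-1)(q+2)$ at the origin and lies in $\{0,1\}$ elsewhere.

Suppose that $w\ne0$. Distinguishing the cases $(y_1,y_2)\neq(0,0)$ and
$(y_1,y_2)=(0,0)$, we get
\[
\tau_\sigma(w,y)=[\,y_1y_2y_3y_4\ne0\text{ and }w^{q+1}y_1=\sigma y_2y_3y_4\,]+[y=0].
\]
The $j$th term of $\gamma_\sigma$ is $0$ or $1$, and it can be $1$ only if $y_j=0$ and
$y_{j+\sigma}y_{j+2\sigma}\ne0$. This condition holds for at most one $j$, and it implies
$\tau_\sigma(w,y)=0$. So the total is $0$ or $1$.

Suppose that $w=0$. Then $e_c(0,s,u)$ is $0$, $1$ or $1-q$ according as two, one or none
of $s,u$ are nonzero. Let $a$ be the number of nonzero entries among $y_1,y_2$, and $b$
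the number among $y_3,y_4$. Then
\[
\tau_\sigma(0,y)=n_a\,e_1(0,y_3,y_4)+q[b=0]-[a=0]-(2-b)[a\ne0],
\]
where $(n_0,n_1,n_2)=(q-1,0,1)$. This gives the first row of values below, and the
second row is read off from the definition of $\gamma_\sigma$:
\[
\begin{array}{c|ccccc}
a+b&4&3&2&1&0\\ \hline
\tau_\sigma(0,y)&0&0&-1&q-2&-(q-1)(q-2)\\
\gamma_\sigma(0,y)&0&0&1\text{ or }2&3-q&-4(q-1)
\end{array}
\]
In the column $a+b=2$, the value of $\gamma_\sigma$ is $1$ or $2$ according as the two
nonzero coordinates are cyclically adjacent or not. Adding the rows gives the required
values. Finally, every term above is $\F_q^\ast$-invariant.
\end{proof}

The complement of this set is an $r$-set with
$r=q^3-1-(q-1)(q+2)=(q-1)(q^2-1)$, which is the case $M=2q-2$. The proof of
Theorem~\ref{thm:main} is now complete.

\section{Discussion}\label{sec:disc}

We close by examining how far the range of $M$ could be extended. The first bound applies
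to all graphs.

\begin{proposition}\label{prop:upper}
If a strongly regular graph with parameters \eqref{eq:para} exists, then $M\le2q-1$.
\end{proposition}
\begin{proof}
If $M\ge2q+1$, then $r>q^3-1$, and the valency would exceed $q^6-1$. If $M=2q$, the
complementary graph has negative Latin square type parameters with $r'=q^3-1-r=q-1$.
Two adjacent vertices in it would have $-q^3+r'^2+3r'=-q^3+q^2+q-2<0$ common neighbours.
\end{proof}

So, for a given $M$, the condition $q>M/2$ is necessary, while
Theorem~\ref{thm:main} shows that $q\ge M-1$ is sufficient.

Let $G$ be the group of maps $(x,y,z)\mapsto(\zeta x,y,z)$ of $V$, where
$\zeta\in\F_{q^4}$ and $\zeta^{(q^2+1)/2}=1$. It has odd order $(q^2+1)/2$ and consists of
isometries of every $F_t$. By Lemma~\ref{lem:conic}, it preserves each $H_t$. It also
preserves the set in Proposition~\ref{prop:qplus1}. For connection sets with this
symmetry, our range is exact.

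\begin{proposition}\label{prop:sym}
Let $q\ge5$. There is a set $D\subseteq V$, invariant under $G$ and $\F_q^\ast$, such that
$\Cay(V,D)$ is strongly regular with parameters \eqref{eq:para}, if and only if
$M\le q+1$.
\end{proposition}
\begin{proof}
We have just seen that such sets exist for $M\le q+1$. Conversely, let $D$ be such a set
and put $o=(q^2+1)/2$. The group $G$ acts semiregularly on the vectors with $x\ne0$. The
set $D$ contains $m(q-1)$ vectors with $x=0$, for some $m$ with $0\le m\le q+1$. As
$(q^2-1)/2\equiv-1$ and $q^3\equiv-q$ modulo $o$,
\[
m(q-1)\equiv|D|=M\,\frac{q^2-1}{2}\,(q^3+1)\equiv M(q-1)\pmod o .
\]
Since $o$ is coprime to $q-1$, we get $m\equiv M\pmod o$. By
Proposition~\ref{prop:upper}, both $m$ and $M$ are at most $2q-1$, and $2q-1<o$ for
$q\ge5$. Hence $M=m\le q+1$.
\end{proof}

The value $M=2q-2$ shows that the bound $q+1$ does not persist without this symmetry.
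The following cases are not settled by our methods.

\begin{problem}
Let $q$ be an odd prime power. For which $M$ with $q+2\le M\le2q-1$ and $M\ne2q-2$ is
there a strongly regular Cayley graph on $(\F_{q^6},+)$ with parameters \eqref{eq:para}?
\end{problem}

By Lemma~\ref{lem:union}~(ii) and Proposition~\ref{prop:upper}, the elliptic quadrics of
$\PG(5,q)$ carry at most $2q-1$ pairwise disjoint hemisystems, whereas
Theorem~\ref{thm:disjoint} provides $q$ of them.

\begin{problem}
What is the largest number of pairwise disjoint hemisystems of elliptic quadrics in
$\PG(5,q)$?
\end{problem}

\end{document}
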